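\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathbb E_\chi}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\title{The maximum of character sums of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $M(\chi;x)$ be the largest of the sums $|\sum_{n\le t}\chi(n)|$ with $t\le x$, where $\chi$ is a nonprincipal character modulo a prime $q$. We prove that Harper's better than square-root cancellation holds for this maximum with no loss, for every $x\le q$. We also show that the mean square of the maximum is asymptotic to $x$ whenever $x$ and $q/x$ tend to infinity, and we compare its moments up to the fourth with those of the single sum of length $x$.
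\end{abstract}
\maketitle

\section{Introduction}

For an odd prime $q$, a character $\chi$ modulo $q$, and $1\le x\le q$, put
\[
S_\chi(t)=\sum_{n\le t}\chi(n),\qquad M(\chi;x)=\max_{0\le t\le x}|S_\chi(t)|,
\]
and write $\Ex$ for $\frac1{q-1}\sum_{\chi\ne\chi_0}$. The point at which the maximum occurs varies with $\chi$, and a basic question is how much this freedom costs.

When $x=q$ the answer is now well understood. Montgomery and Vaughan \cite{MV} proved that $\Ex M(\chi;q)^{2k}\ll_k q^k$. Bober and Goldmakher \cite{BG} made the dependence on $k$ explicit, and asked whether the loss incurred in passing from one sum to the maximum is real. The tail of the distribution was then found to be doubly exponential by Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK}, and its logarithm has been determined asymptotically by Dong, Wang, Zhang and Zhao \cite{DWZZ}. This theory rests on the fact that P\'olya's Fourier series is usually dominated by its early terms.

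Shorter sums behave differently. Throughout, let
\[
L=\min(x,q/x),\qquad \sigma_k=\frac1{1+(1-k)\sqrt{\log\log 10L}}.
\]
Harper \cite{H2} discovered that
\begin{equation}\label{harper}
\Ex|S_\chi(x)|^{2k}\ll(x\sigma_k)^k\qquad(0\le k\le1),
\end{equation}
so that $S_\chi(x)$ is typically $o(\sqrt x)$ as $L\to\infty$. The standard ways of inserting a maximum destroy this saving. The Rademacher--Menshov inequality costs a factor $\log x$, and arguments based on the fourth moment cost $(\log L)^{1/4}$. For Steinhaus random multiplicative functions there is a maximal inequality in mean square, deduced from Carleson's theorem by Hedenmalm and Saksman \cite{HS}. It depends on invariance under twisting by $n^{i\tau}$, which the characters modulo $q$ do not have. We know of no earlier proof even that $\Ex M(\chi;x)^2\ll x$.

Our first result is that the maximum costs only a constant.

\begin{theorem}\label{low}
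Uniformly for $1\le x\le q$ and $0\le k\le1$,
\[
\Ex M(\chi;x)^{2k}\ll\bigg(\frac{x}{1+(1-k)\sqrt{\log\log 10L}}\bigg)^k.
\]
\end{theorem}

This is the true order wherever \eqref{harper} is sharp. Harper \cite{H3} has proved that it is for $x\le q^{0.499}$, and announces the same for $x\le0.99q$. Applying Markov's inequality with $k=1-1/(2\log\lambda)$ and with $k=1$ gives a bound for the distribution.

\begin{corollary}
For $\lambda\ge2$, the proportion of nonprincipal characters modulo $q$ with $M(\chi;x)\ge\lambda\sqrt x/(\log\log10L)^{1/4}$ is
\[
\ll\lambda^{-2}\min\big(\log\lambda,\sqrt{\log\log10L}\big).
\]
\end{corollary}

In mean square the maximum costs nothing at all. The reason is that, for the rare characters which carry the second moment, $|S_\chi(t)|^2$ is nearly linear in $t$. To express this, let
\[
V(\chi;x)=\max_{0\le t\le x}\Big||S_\chi(t)|^2-\frac tx|S_\chi(x)|^2\Big|,
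\]
and note that $0\le M(\chi;x)^2-|S_\chi(x)|^2\le V(\chi;x)$.

\begin{theorem}\label{second}
As $L\to\infty$ we have $\Ex V(\chi;x)=o(x)$, and
\[
\Ex M(\chi;x)^2=(1+o(1))x.
\]
\end{theorem}

\begin{theorem}\label{fourth}
Uniformly for $1\le x\le q$, we have
\[
\Ex V(\chi;x)^2\ll x^2(\log\log10L)^{10}.
\]
Hence, for $1\le k\le2$,
\[
\big(\Ex M(\chi;x)^{2k}\big)^{1/k}=\big(\Ex|S_\chi(x)|^{2k}\big)^{1/k}+O\big(x(\log\log10L)^5\big).
\]
\end{theorem}

The last formula is an asymptotic as soon as $\Ex|S_\chi(x)|^{2k}$ exceeds $x^k$ by a power of $\log L$; see \cite{Mom} for these moments when $1<k<2$. For example, the count of solutions to $n_1n_2=n_3n_4$ in \cite{ACZ} now gives
\[
\Ex M(\chi;x)^4\sim\frac{12}{\pi^2}x^2\log x\qquad(x\to\infty,\ x<\sqrt q).
\]

\begin{remark}
On letting $q\to\infty$ with $x$ fixed, all three theorems pass to Steinhaus random multiplicative functions, with $L=x$.
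\end{remark}

The main idea is to apply a fourth moment argument to the differences $|S_\chi(t)|^2/t-|S_\chi(x)|^2/x$, in which the troublesome logarithm cancels. We show that the same cancellation removes the off-diagonal main terms from a twisted fourth moment, and this lets us treat all lengths at once, including those near $\sqrt q$. The idea of conditioning on the small primes, and the estimate for critical multiplicative chaos that produces $\sigma_k$, are Harper's \cite{H1,H2}. The dyadic subdivisions go back to Rademacher and Menshov, and are used as in \cite{MV,BG}.

\section{A primer: the fourth moment}

We begin with what the fourth moment gives directly, which will suffice for very short intervals. We write $S=S_\chi$, and $\|\cdot\|_r$ for the $L^r$ norm with respect to $\Ex$ (or, later, to a probability measure).

\begin{lemma}\label{interval}
If $I\subset(0,x]$ is an interval of length $H=\delta x\ge1$, then
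\[
\Ex\Big|\sum_{n\in I}\chi(n)\Big|^4\ll H^2\log^2(2L/\delta).
\]
\end{lemma}

\begin{proof}
Ayyad, Cochrane and Zheng \cite[Theorem 2]{ACZ} bound the left side by $O(H^2\log^2q)$, so we may assume that $L/\delta<q^{1/10}$.

In any interval of length $H$, the equation $n_1n_2=n_3n_4$ has $O(H^2\log2H)$ positive solutions. Indeed, a reduced fraction $b/c$ with $\max(b,c)=m$ has at most $H/m+1$ representations as $n_1/n_3$. The fractions with $m>H$ therefore contribute $O(H^2)$, and the others $O(\sum_{m\le H}m(H/m)^2)$. If $L=x$ then $x^2<q$, and the lemma follows by orthogonality.

Otherwise $N=q/H=L/\delta<q^{1/10}$. P\'olya's expansion gives
\[
\Big|\sum_{n\in I}\chi(n)\Big|\le\sqrt q\,\Big|\sum_{1\le|n|\le q}c_n\overline\chi(n)\Big|+O(\log q),
\]
with $c_n\ll\min(1/N,1/|n|)$ independent of $\chi$. By orthogonality and the count above, a sum over $|n|\le R$ with coefficients $O(1/R)$ has fourth moment $\ll(R^{-2}+q^{-1})\log2R$. Summing over $R=2^jN$, we find that the $L^4$ norm is $\ll H^{1/2}\log^{1/4}2N+q^{1/4}\log^2q$, which is acceptable.
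\end{proof}

\begin{lemma}\label{fine}
For $1/x\le\delta\le1$, let $\omega(x,\delta)$ be the maximum of $|S(u)-S(v)|$ over $u,v\in[0,x]$ with $|u-v|\le\delta x$. Then
\[
\|\omega(x,\delta)\|_4\ll x^{1/2}\delta^{1/4}\log^{1/2}(2L/\delta).
\]
In particular, $\|M(\chi;x)\|_4\ll(x\log2L)^{1/2}$.
\end{lemma}

\begin{proof}
Divide $(0,x]$ into $2^j$ equal intervals. Apart from $O(1)$ integers, $(u,v]$ is a union of at most two of these for each $j$ with $1/x\le2^{-j}\le\delta$. By Lemma \ref{interval}, the largest sum at level $j$ has $L^4$ norm $\ll2^{j/4}(x2^{-j})^{1/2}\log^{1/2}(2^{j+1}L)$. Now sum over $j$.
\end{proof}

This proves Theorems \ref{low} and \ref{fourth} for bounded $L$. From now on $L$ is large, and we put
\[
\ell=\log L,\qquad y=q/x.
\]

It is worth seeing the cancellation of the logarithm in the simplest case. We have
\[
\frac{|S(t)|^2}t=\sum_{(b,c)=1}\chi(b)\overline\chi(c)\,\frac1t\Big\lfloor\frac t{\max(b,c)}\Big\rfloor\qquad(t<q).
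\]
Suppose that $x/2\le t\le x<\sqrt q$. On subtracting the same formula at $x$, we are left with $O(x^2)$ coefficients of size $O(1/x)$, attached to fractions which are distinct modulo $q$. So $|S(t)|^2/t-|S(x)|^2/x$ has bounded mean square, although each of its two terms has mean square of order $\log x$. We need a version of this which holds for all $x$ and allows twists.

\section{A shifted divisor sum estimate}

Call a quantity \emph{negligible} if it is $O_A(\ell^{-A})$ for every $A$. A smooth function on $(0,\infty)$ or $(0,\infty)^2$, possibly depending on $x$ and $q$, is \emph{tame} if its variables are confined to $[\ell^{-O(1)},\ell^{O(1)}]$ and each of its derivatives is $\ll\ell^{O(1)}$, with constants depending only on the order. Mellin transforms are written
\[
\widetilde\phi(s)=\int_0^\infty\phi(u)u^{s-1}\,du,
\]
and similarly in two variables. A function $W(u,v)$ is \emph{balanced} if
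\[
\int_0^\infty W(zu,v/z)\,\frac{dz}z=0\qquad\text{for all }u,v>0.
\]
This implies that $\widetilde W(s,s)=0$ for all $s$. For a completely multiplicative function $f$, set
\[
Q_W(f)=\frac1{\sqrt q}\sum_{n,m\ge1}f(nm)\,W\Big(\frac nx,\frac my\Big).
\]
Under the symbol $\E$, the function $f$ is a Steinhaus random multiplicative function: the $f(p)$ are independent and uniform on the unit circle.

\begin{proposition}\label{compare}
There is an absolute constant $C$ such that, if $W$ is tame and balanced and $a,b\le L^{1/2}$ are positive integers, then
\[
\Ex\,\chi(a)\overline\chi(b)|Q_W(\chi)|^2=\E\,f(a)\overline{f(b)}|Q_W(f)|^2+O\big((ab)^C\ell^{O(1)}L^{-1/3}\big).
\]
\end{proposition}

\begin{proof}
By symmetry we may assume that $x=L\le y$. In this proof, $\lesssim$ hides a factor $(ab)^{O(1)}\ell^{O(1)}$, the exponent of $ab$ being absolute. All the $n$ and $m$ which occur are less than $q$. Since $\iint W=\widetilde W(1,1)=0$, we have $Q_W(\chi_0)\lesssim y/\sqrt q$, so restoring the principal character changes the left side by $\lesssim x^{-2}$. By orthogonality it then equals $q^{-1}\sum_hT_h$, where
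\[
T_h=\sum_{anm-bn'm'=hq}W\Big(\frac nx,\frac my\Big)\overline W\Big(\frac{n'}x,\frac{m'}y\Big)
\]
and $|h|\lesssim1$. The term $h=0$ is the expectation over $f$. It remains to show that $T_h\lesssim qx^{-1/3}$ for $h\ne0$. We use Poisson summation and Weil's bound, in the classical manner for additive divisor problems (compare \cite{HB}).

Fix $n,n'$, and put $g=(an,bn')$ and $r=bn'/g$. As $g<q$, there are no solutions unless $g\mid h$. In that case $m$ runs over the class $m_0\equiv(hq/g)\overline{(an/g)}\pmod r$, and Poisson summation shows that the sum over $m,m'$ equals
\[
\frac{qg}{abnn'}\sum_{j\in\mathbb Z}e\Big(\frac{jm_0}r\Big)I_j(n,n'),
\]
where
\[
I_j(n,n')=\int W\Big(\frac nx,\frac{zx}{an}\Big)\overline W\Big(\frac{n'}x,\frac{(z-h)x}{bn'}\Big)e\Big(-\frac{jgqz}{abnn'}\Big)\,dz.
\]

Suppose first that $j\ne0$. Since $q\ge x^2$, three integrations by parts give
\[
|I_j|+|n\,\partial_nI_j|\lesssim j^{-2}.
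\]
Fix $n'$ and $g$, and write $n=gn_1/(g,a)$ and $a_1=a/(g,a)$. The condition $(an,bn')=g$ becomes $(a_1n_1,r)=1$, and the phase is $e(j(h/g)q\overline{a_1n_1}/r)$. Here $(q,r)=1$ and $n_1\lesssim r\lesssim x$. By completion and Weil's bound for Kloosterman sums, the partial sums of this phase over $n_1$ are $\lesssim|j|^{1/2}x^{2/3}$. We sum by parts in $n$, and then trivially over $n'$, $g$ and $j$. The total is $\lesssim qx^{-1/3}$.

For $j=0$, write $g\mathbf 1_{g\mid h}=\sum_{d\mid g}\beta(d)$. By M\"obius inversion, $\beta(d)\lesssim1$. The contribution to $T_h$ is
\[
\frac q{ab}\sum_{d\lesssim x}\beta(d)\int\bigg(\sum_{n:\,d\mid an}\frac1nW\Big(\frac nx,\frac{zx}{an}\Big)\bigg)
\bigg(\sum_{n':\,d\mid bn'}\frac1{n'}\overline W\Big(\frac{n'}x,\frac{(z-h)x}{bn'}\Big)\bigg)dz.
\]
As a function of a real variable, each inner summand has total variation $\lesssim1/x$. Its integral is zero, because $W$ is balanced. Its sum over the multiples of any integer is therefore $\lesssim1/x$. Since $|z|\lesssim1$, the contribution is $\lesssim q/x$.
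\end{proof}

Balanced weights arise when Poisson summation is applied to just one factor of $|S|^2$.

\begin{lemma}\label{dual}
Let $\phi$ be smooth, real and supported in $[\ell^{-20},O(1)]$, with total variation $O(1)$ and $\phi^{(j)}\ll_j\ell^{20j}$. Put
\[
D(t)=t^{-1/2}\sum_n\chi(n)\phi(n/t).
\]
There are tame functions $\psi_\pm$, satisfying
\begin{equation}\label{psi}
|\widetilde\psi_\pm(\half+i\tau)|\le|\widetilde\phi(\half+i\tau)|+O_A\big(\ell^{-100}(1+|\tau|)^{-A}\big),
\end{equation}
such that the sums $B_\pm(t)=(t/q)^{1/2}\sum_{m\ge1}\chi(m)\psi_\pm(mt/q)$ obey
\begin{equation}\label{poisson}
\overline{D(t)}=\varepsilon_\chi\big(B_+(t)+\chi(-1)B_-(t)\big)+R(t).
\end{equation}
Here $|\varepsilon_\chi|=1$, the number $\varepsilon_\chi$ is independent of $t$, and with maxima over $\ell^{-20}x\le t\le x$ we have
\[
\|\max|R|\|_4+\|\max|DR|\|_2\ll\ell^{-80}.
\]
\end{lemma}

\begin{proof}
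Let $\widehat\phi(v)=\int\phi(u)e(-uv)\,du$. Poisson summation gives \eqref{poisson} with no remainder, with $\widehat\phi(\pm v)$ in place of $\psi_\pm(v)$, and with $\varepsilon_\chi$ the normalized Gauss sum of $\overline\chi$. Put $\Delta=\ell^{200}$. Choose a smooth $\kappa$, equal to $1$ on $[1/\Delta,\Delta]$ and supported in $[1/2\Delta,2\Delta]$, with $(v\partial_v)^j\kappa\ll_j1$. Define
\[
\psi_\pm(v)=\widehat\phi(\pm v)\kappa(v),\qquad r_\pm(v)=\widehat\phi(\pm v)(1-\kappa(v)).
\]
We have $\widehat\phi^{(j)}(v)\ll_{j,A}(1+\ell^{-20}|v|)^{-A}$. Thus $(v\partial_v)^jr_\pm$ is $O_j(1)$ for $v\le1/\Delta$, is $O_j(v^{-2})$ for $v\ge\Delta$, and vanishes in between. The Mellin transform of $\widehat\phi(\pm v)$ is
\[
(2\pi)^{-s}\Gamma(s)e^{\mp i\pi s/2}\,\widetilde\phi(1-s),
\]
and the factor in front has modulus at most $1$ when $\Re s=\half$. This proves \eqref{psi}.

By Lemma \ref{fine} and periodicity, $\|S(vq/t)\|_4\ll(vq/t)^{1/2}(\ell+|\log v|)^{1/2}$ for all $v>0$. Partial summation therefore gives
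\[
\|R(t)\|_4+\|tR'(t)\|_4\ll\ell^{1/2}\Delta^{-1/2},
\]
and integrating $R'$ shows that $\|\max|R|\|_4\ll\ell^{-99}$. Finally, $\|\max|D|\|_4\ll\ell^{11}$, again by partial summation and Lemma \ref{fine}.
\end{proof}

With $\lambda=t/x$, define
\[
W_t^\pm(u,v)=\phi(u/\lambda)\psi_\pm(\lambda v)-\phi(u)\psi_\pm(v),\qquad Q_t^\pm=Q_{W_t^\pm}(\chi).
\]
The substitution $z\mapsto\lambda z$ shows that $W_t^\pm$ is balanced, and hence so is $t\partial_tW_t^\pm$. Both are tame. Moreover $Q_t^\pm=D(t)B_\pm(t)-D(x)B_\pm(x)$, so that
\begin{equation}\label{diff}
\big||D(t)|^2-|D(x)|^2\big|\le|Q_t^+|+|Q_t^-|+2\max|DR|,
\end{equation}
and
\begin{equation}\label{mellin}
\widetilde{W_t^\pm}(s,s')=\widetilde\phi(s)\widetilde\psi_\pm(s')\big(\lambda^{s-s'}-1\big).
\end{equation}

\section{Conditioning on the small primes}

Let $e^{10}\le P\le\exp(\sqrt\ell)$, and let $\E_P$ denote expectation conditional on $(f(p))_{p\le P}$. Put
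\[
F(s)=\prod_{p\le P}\Big(1-\frac{f(p)}{p^{1/2+s}}\Big)^{-1},\qquad
A_\phi(f)=\frac1{\sqrt L}\sum_nf(n)\phi(n/L),
\]
and $\Xi(\nu)=(1+\nu^{-2})\log^6(3+|\nu|)$.

\begin{lemma}\label{model}
Let $\phi$ and $W$ be tame, with $W$ balanced. There is a random variable $\mathcal E$ of negligible $L^2$ norm such that
\[
\E_P|A_\phi(f)|^2\ll\frac1{\log P}\int|\widetilde\phi(\half+i\tau)F(i\tau)|^2\,d\tau+\mathcal E
\]
and
\begin{multline*}
\E_P|Q_W(f)|^2\\ \ll\frac1{\log^2P}\iint|\widetilde W(\half+i\tau,\half+i\tau')F(i\tau)F(i\tau')|^2\,\Xi(\tau-\tau')\,d\tau\,d\tau'+\mathcal E.
\end{multline*}
\end{lemma}

\begin{proof}
We begin with the second bound, and again assume that $x=L\le y$. Let $\eta=1/\log P$ and
\[
\xi(z)=\zeta(1+z)\prod_{p\le P}(1-p^{-1-z}).
\]
This function has a simple pole at $0$, of residue $\rho\asymp1/\log P$. Put
\[
U(s,s')=\widetilde W(\half+s,\half+s')F(s)F(s'),\qquad U^*(s,s')=\overline{U(\bar s,\bar s')}.
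\]
Both vanish when $s=s'$. By Mellin inversion and Ramanujan's identity for the sum over $n_1n_2=n_3n_4$, we find that $\E_P|Q_W(f)|^2$ is $(2\pi i)^{-4}$ times the integral of
\[
U(s_1,s_2)U^*(s_3,s_4)\,x^{s_1+s_3}y^{s_2+s_4}\,
\frac{\prod_{i=1,2}\prod_{j=3,4}\xi(s_i+s_j)}{\xi(1+s_1+s_2+s_3+s_4)}
\]
over the lines $\Re s_i=\eta/10$.

Fix $s_3\ne s_4$ and move $s_2$ to $\Re s_2=-\eta$, crossing poles at $-s_3$ and $-s_4$. In each residue, move $s_1$ to $\Re s_1=-\eta$. One of its two possible poles lies at $s_1=s_2$ and is cancelled by $U$. The double residues sum to $\rho^2/((2\pi i)^2\xi(1))$ times the integral of
\[
U^*(s_3,s_4)\Big(U(-s_3,-s_4)+U(-s_4,-s_3)(x/y)^{s_3-s_4}\Big)\xi(s_3-s_4)\xi(s_4-s_3).
\]
Move $s_3$ and $s_4$ to the imaginary axis, keeping their difference fixed. The Cauchy--Schwarz inequality then gives the stated integral, provided that $|\xi(i\nu)|^2\ll\Xi(\nu)$. To verify this, write
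\[
\log|\xi(i\nu)|=\sum_{p>P}\frac{\cos(\nu\log p)}p+O(1).
\]
The primes with $\log p\le\log^3(3+|\nu|)$ contribute at most $3\log\log(3+|\nu|)+O(1)$. By the prime number theorem with the classical error term, the others contribute $\int_{u_0}^\infty u^{-1}\cos(\nu u)\,du+O(1)$ for some $u_0\ge1$. This is at most $\log(1+1/|\nu|)+O(1)$, as required.

In the three integrals left over, the powers of $x$ and $y$ have product at most $L^{-\eta/2}$ in modulus, which is negligible. On the lines concerned the denominator is $\asymp1$, while $\xi(z)\ll\ell^{O(1)}(|z|+1/|z|)$ and $\|F(s)\|_8\ll\ell^{O(1)}$. The only argument of $\xi$ which comes within $\eta/5$ of zero is $\pm(s_3-s_4)$, and there the pole is cancelled by $U^*$. Since $\widetilde W$ decays rapidly, Minkowski's inequality shows that these integrals have negligible $L^2$ norm.

For the first bound take $U(s)=\widetilde\phi(\half+s)F(s)$. The integrand is now $U(s_1)U^*(s_3)\xi(s_1+s_3)L^{s_1+s_3}$. Moving $s_1$ to $\Re s_1=-\eta$ gives $\frac\rho{2\pi}\int|U(i\tau)|^2d\tau$, with an error of the same kind.
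\end{proof}

Taking $P=e^{10}$, and $a=b=1$ in Proposition \ref{compare}, we obtain
\begin{equation}\label{unweighted}
\Ex|Q_W(\chi)|^2\ll\iint|\widetilde W(\half+i\tau,\half+i\tau')|^2\,\Xi(\tau-\tau')\,d\tau\,d\tau'+O_A(\ell^{-A}).
\end{equation}
For low moments we take $P$ large, and weight each character by a power of its conditional variance. Put
\begin{align*}
\cN(\phi)&=\sup_\tau\,(1+|\tau|)^{5/4}|\widetilde\phi(\half+i\tau)|^2,\\
\cN(W)&=\sup_{\tau\ne\tau'}\big((1+|\tau|)(1+|\tau'|)\big)^{5/4}|\widetilde W(\half+i\tau,\half+i\tau')|^2\,\Xi(\tau-\tau').
\end{align*}
Under the hypotheses of Lemma \ref{model}, both are $\ll\ell^{O(1)}$.

\begin{proposition}\label{weight}
There is a positive function $Y(\chi)$ such that, uniformly for $9/10\le k\le1$ and for $\phi,W$ as in Lemma \ref{model},
\begin{align*}
\Ex Y^k&\ll\sigma_k^k,\\
\Ex Y^{k-1}|A_\phi|^2&\ll\cN(\phi)\sigma_k^k+O_A(\ell^{-A}),\\
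\Ex Y^{k-2}|Q_W|^2&\ll\cN(W)\sigma_k^k+O_A(\ell^{-A}).
\end{align*}
\end{proposition}

\begin{proof}
Take $\log P=\ell^{1/500}$ and $K=\log^4P$. Define
\[
G(\tau)=\Re\sum_{p\le P}\Big(\frac{f(p)}{p^{1/2+i\tau}}+\frac{f(p)^2}{2p^{1+2i\tau}}\Big),\qquad
\cY=\frac1{\log P}\int\frac{e^{2G(\tau)}\,d\tau}{(1+|\tau|)^{5/4}},
\]
so that $|F(i\tau)|\asymp e^{G(\tau)}$. We use Harper's estimate (\cite[\S4]{H1}, restated in \cite{H2}) that, uniformly for $2/3\le k\le1$,
\[
\E\bigg(\frac1{\log P}\int_{-1/2}^{1/2}|F(i\tau)|^2\,d\tau\bigg)^k\ll\big(1+(1-k)\sqrt{\log\log P}\big)^{-k}.
\]
The law of $F(i\tau)$ is invariant under translation, and $5k/4\ge9/8$. Summing over unit intervals therefore gives $\E\cY^k\ll\sigma_k^k$.

Let $\cY^*$ be the Riemann sum for $\cY$ with mesh $K^{-3}$, restricted to $|\tau|\le K^8$. It involves $J\ll K^{11}$ points $\tau_1,\dots,\tau_J$. Independence of the $f(p)$ gives $\|e^{2G(\tau)}\|_r\ll_r\log^rP$ and $\|G'(\tau)\|_4\ll\log P$. Hence
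\[
\|\cY\|_2\ll K^{1/4},\qquad\|\cY\|_4\ll K,\qquad\|\cY-\cY^*\|_2\ll K^{-7/4}.
\]
Set $Y=\min(K,\max(K^{-1},\cY^*))$, and use the same formulas to define $Y(\chi)$. Then $\E Y^k\ll\sigma_k^k$. We also have
\[
Y^{k-2}\cY^2\ll Y^k+K^{-1}(\cY^*)^2+K^2(\cY-\cY^*)^2,
\]
and $Y^{k-1}\cY\le Y^k+Y^{k-2}\cY^2$. Since $K$ is a fixed power of $\ell$, it follows that
\begin{equation}\label{Ymom}
\E\,Y^{k-j}\cY^j\ll\sigma_k^k\qquad(j=0,1,2).
\end{equation}

We now pass to characters. For $j=0,1,2$ respectively, let $Z$ be $1$, $|A_\phi|^2$, $|Q_W|^2$, and let $\cN$ be $1$, $\cN(\phi)$, $\cN(W)$. Lemma \ref{model} gives
\begin{equation}\label{cond}
\E_PZ\ll\cN\cY^j+\mathcal E.
\end{equation}
Moreover, for a small absolute $c>0$ and all $a,b\le L^c$,
\begin{equation}\label{twist}
\Ex\,\chi(a)\overline\chi(b)Z(\chi)=\E\,f(a)\overline{f(b)}Z(f)+O(L^{-c}).
\end{equation}
When $j=2$ this is Proposition \ref{compare}. When $j\le1$ it follows from orthogonality: as $L\le\sqrt q$, the congruences are equalities, and the principal character contributes $\ll\ell^{O(1)}L/q$.

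Write $Y^{k-j}=w(\mathbf G)$, where $\mathbf G=(G(\tau_i))_{i\le J}$. The function $w$ on $\mathbb R^J$ takes values in $[K^{-2},K^2]$ and is $4K^2$-Lipschitz for the supremum norm. Fix a probability density $\varrho$ on $\mathbb R$ with finite first moment and exponential type at most $1$. Let $w_1$ be the convolution of $w$, in every variable, with $\Omega\varrho(\Omega\,\cdot)$, where $\Omega=K^{16}$. Then $|w_1-w|\ll K^2J/\Omega\ll K^{-3}$, so $w/2\le w_1\le2w$. By Bernstein's inequality, each partial derivative of $w_1$ of order $n$ is at most $K^2\Omega^n$ in modulus. Take $n=2\lceil K^{60}\rceil$. The Taylor polynomial $\mathcal T$ of $w_1$ of degree $n-1$ satisfies
\[
|w_1(\mathbf g)-\mathcal T(\mathbf g)|\le\mathcal R(\mathbf g):=K^2\frac{(\Omega J)^n}{n!}\sum_{i\le J}g_i^n.
\]
Each $G(\tau)$ is a sum of independent centered variables bounded by $2/\sqrt p$, so $\E G(\tau)^{2n}\le(Cn\log\log P)^n$. As $\Omega J\ll K^{27}$, we get $\|\mathcal R(\mathbf G)\|_2\le e^{-n}$ in the random model, and this is negligible.

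On expanding, $(\mathcal T+\mathcal R)(\mathbf G)$ is a linear combination of terms $f(a)\overline{f(b)}$ with $a,b\le P^{2n}$. The absolute values of the coefficients sum to at most $P^{3n}$. Since $n\log P\ll\ell^{241/500}$, we have $P^{3n}=L^{o(1)}$, and \eqref{twist} may be applied term by term. As $Z\ge0$, up to a negligible error
\[
\Ex\,wZ\le2\,\Ex(\mathcal T+\mathcal R)Z=2\,\E(\mathcal T+\mathcal R)Z\le4\,\E\big((w+\mathcal R)\,\E_PZ\big).
\]
The proposition now follows from \eqref{cond} and \eqref{Ymom}, with the Cauchy--Schwarz inequality disposing of the terms containing $\mathcal R$ or $\mathcal E$.
\end{proof}

\section{The moments of $M(\chi;x)$}

We first bound the maximum of a smooth sum at a single scale.

\begin{proposition}\label{scale}
Fix $B>1$ and a real $\Psi\in C_c^\infty(\mathbb R)$. For $\ell^{-20}\le\delta\le1$, let $D(t)$ be as in Lemma \ref{dual} with $\phi(u)=\Psi(\delta^{-1}\log u)$. Then, uniformly for $9/10\le k\le1$,
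\[
\Ex\max_{x/B\le t\le x}|D(t)|^{2k}\ll(\delta^{1/5}\sigma_k)^k.
\]
If $\delta=1$, then as $L\to\infty$ we also have
\[
\Ex\max_{x/B\le t\le x}\big||D(t)|^2-|D(x)|^2\big|=o(1).
\]
\end{proposition}

\begin{proof}
By integration by parts and \eqref{psi}, the transforms $\widetilde\phi$ and $\widetilde\psi_\pm$ are $\ll_A\delta(1+\delta|\tau|)^{-A}$ at $\half+i\tau$. Thus $\cN(\phi)$ and $\cN(\psi_\pm)$ are $\ll\delta^{3/4}$. If $x\le y$ then $D(x)=A_\phi(\chi)$. Otherwise we use \eqref{poisson}, in which $B_\pm(x)=A_{\psi_\pm}(\chi)$. For any of these sums $A$, H\"older's inequality gives
\[
\Ex|A|^{2k}\le(\Ex Y^{k-1}|A|^2)^k(\Ex Y^k)^{1-k}.
\]
So Proposition \ref{weight} shows that $\Ex|D(x)|^{2k}\ll(\delta^{3/4}\sigma_k)^k$.

Fix a sign, suppress it from the notation, and let $Z=\max_{x/B\le t\le x}|Q_t|$. Since $Q_x=0$,
\begin{equation}\label{sobolev}
Z^2\le\int_{x/B}^x\big(\delta^{-1}|Q_t|^2+\delta|t\partial_tQ_t|^2\big)\frac{dt}t.
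\end{equation}
In \eqref{mellin} we have $|\lambda^{i\nu}-1|\ll\min(1,|\nu|)$ and $|\lambda\partial_\lambda\lambda^{i\nu}|=|\nu|$. Therefore
\[
\cN(W_t)\ll\delta^{3/2}\log^6(3/\delta),\qquad\cN(t\partial_tW_t)\ll\delta^{-1/2}\log^6(3/\delta).
\]
Proposition \ref{weight} now gives $\Ex Y^{k-2}Z^2\ll\delta^{2/5}\sigma_k^k$, whence
\begin{equation}\label{Zk}
\Ex Z^k\le(\Ex Y^{k-2}Z^2)^{k/2}(\Ex Y^k)^{1-k/2}\ll(\delta^{1/5}\sigma_k)^k.
\end{equation}
In view of \eqref{diff}, this proves the first assertion.

If $\delta=1$, then \eqref{unweighted} and \eqref{sobolev} give $\Ex Z^2\ll1$, while $\Ex Z^{9/10}\to0$ by \eqref{Zk}. By H\"older's inequality $\Ex Z\to0$, and the second assertion also follows from \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By H\"older's inequality we may assume that $k\ge9/10$. Fix a smooth nonincreasing function $\Phi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\delta\le1$ put
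\[
S_\delta(t)=\sum_n\chi(n)\,\Phi\big(\delta^{-1}\log(n/t)\big),
\]
which is an average of $S(u)$ over $t\le u\le te^\delta$. Let $\delta_0$ be the power of $2$ in $[\ell^{-10},2\ell^{-10})$, and let $\omega_0=\omega(3x,\delta_0)$. Lemma \ref{fine} gives
\begin{equation}\label{omega}
\|\omega_0\|_4\ll\ell^{-2}\sqrt x.
\end{equation}
We have $|S(t)-S_{\delta_0}(t)|\le\omega_0$ for $t\le x$. For $t\le\delta_0x$, both $|S(t)|$ and every $|S_\delta(t)|$ are at most $\omega_0$.

Cover $(\delta_0x,x]$ by the intervals $(x_i/e,x_i]$, where $x_i=xe^{-i}>\delta_0x$. Replacing $x$ by $x_i$ changes $L$ by a factor $\ell^{O(1)}$ only, so Proposition \ref{scale} applies on each of them, with $\sigma_k$ unchanged up to a constant. With $\Psi(z)=\Phi(z)-\Phi(z/2)$ we have $S_\delta(t)-S_{2\delta}(t)=\sqrt t\,D(t)$. We sum over $i$ and over dyadic scales by Minkowski's inequality. For each power of two $\delta\in[\delta_0,1]$, this gives
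\begin{equation}\label{smooth}
\Big\|\max_{t\le x}|S(t)-S_\delta(t)|\Big\|_{2k}\ll\delta^{1/10}(x\sigma_k)^{1/2}.
\end{equation}

Next, with $\Psi(z)=\Phi(z)-\Phi(z+1)$ and $\delta=1$, we have $S_1(t)-S_1(t/e)=\sqrt t\,D(t)$. Telescope this until the argument is at most $\delta_0x$, which uses each interval $(x_i/e,x_i]$ at most once. We obtain
\[
\Big\|\max_{t\le x}|S_1(t)|\Big\|_{2k}\ll\|\omega_0\|_4+\sum_i(x_i\sigma_k)^{1/2}\ll(x\sigma_k)^{1/2}.
\]
Together with \eqref{smooth} for $\delta=1$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $0<\epsilon<1$, and put $T(t)=S_\delta(t)-S_1(t/B)$. For $t\le x$ we have $|S_1(t/B)|\le M(\chi;ex/B)$. By \eqref{smooth} and Theorem \ref{low}, we can therefore fix $\delta$ and $B\ge1/\epsilon$, depending only on $\epsilon$, so that
\[
\Big\|\max_{t\le x}|S(t)-T(t)|\Big\|_2\le\epsilon\sqrt x
\]
for all large $L$.

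The range $t\le x/B$ contributes at most $M(\chi;x/B)^2+|S(x)|^2/B$ to $V(\chi;x)$, and this has mean $O(\epsilon x)$. In the remaining range, Theorem \ref{low} and the Cauchy--Schwarz inequality let us replace $S$ by $T$ at a cost of $O(\epsilon x)$. Now $T(t)=\sqrt t\,D(t)$, where $D$ is formed at scale $1$ from the fixed function $\Psi(z)=\Phi(z/\delta)-\Phi(z+\log B)$. The second part of Proposition \ref{scale} gives $\Ex V(\chi;x)\ll\epsilon x+o(x)$, and hence $\Ex V(\chi;x)=o(x)$. Finally, by orthogonality,
\[
\Ex|S(x)|^2=\lfloor x\rfloor\Big(1-\frac{\lfloor x\rfloor}{q-1}\Big)\sim x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Apply Lemma \ref{dual} with
\[
\phi(u)=\Phi(\delta_0^{-1}\log u)-\Phi(\log(u/\delta_0)).
\]
Then $|S(t)-\sqrt t\,D(t)|\le2\omega_0$ for $t\le x$. Let $m$ be the least integer with $2^m\delta_0\ge\log(1/\delta_0)$, and put $t_i=xe^{-i\delta_0}$ for $0\le i\le2^m$. These points lie in $[\ell^{-20}x,x]$, and
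\[
V(\chi;x)\le x\max_i\big||D(t_i)|^2-|D(x)|^2\big|+O\big(\omega_0M+\omega_0^2+\delta_0M^2\big),
\]
where $M=M(\chi;x)$. By \eqref{omega} and Lemma \ref{fine}, the error has $L^2$ norm $O(x)$. By \eqref{diff}, it remains to prove that $\|\max_i|Q_{t_i}^\pm|\|_2\ll(\log\ell)^5$.

At $\half+i\tau$, the transforms $\widetilde\phi$ and $\widetilde\psi_\pm$ are $\ll_A(1+|\tau|)^{-1}(1+\delta_0|\tau|)^{-A}$. Let $t,t'$ be distinct points of the grid, and let $h=|\log(t/t')|$, so that $\delta_0\le h\ll\log\ell$. Applying \eqref{unweighted} to $W_t^\pm-W_{t'}^\pm$, and writing $\nu=\tau-\tau'$, we get
\begin{align*}
\Ex|Q_t^\pm-Q_{t'}^\pm|^2&\ll(\log\ell)^6\iint\frac{\min(1,h^2\nu^2)(1+\nu^{-2})}{(1+|\tau|)^2(1+|\tau'|)^2}\,d\tau\,d\tau'+\ell^{-20}\\
&\ll(h+h^2)(\log\ell)^6\ll h(\log\ell)^7.
\end{align*}
By the binary expansion of $i$, each $Q_{t_i}^\pm$ is a sum of increments over dyadic blocks of the grid, with at most one block of each size. There are $O(h^{-1}\log\ell)$ blocks of logarithmic length $h$, so the largest of their increments has $L^2$ norm $\ll(\log\ell)^4$. Summing over the $m+1\ll\log\ell$ sizes proves the first assertion. The second follows from the triangle inequality in $L^k$.
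\end{proof}

\section{Concluding remarks}

Our results show that, for sums of any length, the freedom to choose the endpoint costs at most a constant in the low moments. In the second moment, and in the fourth when $x<\sqrt q$, it costs nothing asymptotically once $L$ is large. They do not identify a limiting distribution for $M(\chi;x)(\log\log L)^{1/4}/\sqrt x$. Nor do they reach beyond the fourth moment, where the analogue of Proposition \ref{compare} would involve correlations of higher divisor functions.

We have also said nothing about the largest value over all characters. Granville and Soundararajan \cite{GS} conjecture that
\[
M(\chi;q)\le(e^\gamma/\pi+o(1))\sqrt q\log\log q.
\]
The zero-free half-plane announced in \cite{OAI}, which we have not used, bears on the order of magnitude here. Even the generalized Riemann hypothesis, however, is only known to give twice the conjectured constant, and averages of the kind studied in this paper cannot exclude a single exceptional character.

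\end{document}
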